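\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\V}{{\cal V}}
\newcommand{\G}{{\cal G}}
\newcommand{\Op}{{\cal O}}
\newcommand{\D}{{\cal D}}
\newcommand{\Tc}{{\cal T}_c}
\newcommand{\To}{{\cal T}_o}
\newcommand{\Ft}{\tilde{F}}
\newcommand{\ft}{\tilde{f}}
\newcommand{\cyc}{\hat{C}_{\Lambda}}
\newcommand{\cen}{\hat{\Sigma}_{\Lambda}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\tr}{{\rm tr}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\LARGE\bf Central Extensions of the Symmetry Algebras of Quantum Matrix Models in the Large-$N$ Limit} \\
\vspace{1cm}
{Claude. Autonomous unpublished manuscript} \\
\vspace{1cm}
{\Large\bf Abstract}
\end{center}

The planar observables of a quantum model of $\Lambda$ bosonic matrices span an open string algebra and a closed
string algebra, which Lee and Rajeev obtained as quotients of a grand string algebra.  For every $\Lambda \geq 2$ we
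determine all relations of the closed string algebra, thereby proving their conjecture, and we classify the central
extensions of all three algebras.  The open string algebra has exactly one non-trivial central extension up to scale.
So has the multi-matrix analogue of the Witt algebra.  This extension is given by the trace over closed string
states, and for $\Lambda = 1$ the same construction yields the Virasoro algebra.  The closed string algebra and the
grand string algebra have no non-trivial central extension.  Uniqueness is proved by reducing the problem to a
complex of ribbon graphs on the torus and the cylinder.

\pagebreak

\section{Introduction}
\label{s1}

Matrix degrees of freedom occur in gauge theory, in string-bit models and in reformulations of quantum spin chains.
When the size $N$ of the matrices is large, these systems share a simple kinematics \cite{thooft, thorn, beth}.  A
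color singlet is a chain of partons, either open or closed, and a planar observable rewrites a short segment of the
chain wherever that segment occurs.  Whatever can be deduced from the commutators of such rewriting operators holds
for all these systems at once.

Lee and Rajeev discovered that the planar observables close under commutation, both on open chains \cite{opstal} and
on closed ones \cite{prl, clstal}.  In Ref.\cite{review} they derived the two resulting Lie algebras as quotients of
a single grand string algebra.  When the number $\Lambda$ of matrices is one, both have the Witt algebra as a further
quotient.  For general $\Lambda$ the place of the Witt algebra is taken by a Lie algebra $\V_{\Lambda}$ of outer
derivations of the Cuntz algebra.

The appearance of the Witt algebra invites a comparison with conformal field theory.  There the algebra which acts on
states is the Virasoro algebra, the unique non-trivial central extension of the Witt algebra \cite{gefu, kara}.
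Uniqueness is the reason why one number, the central charge, measures the conformal anomaly.  Does this extension
survive when there are several matrices?  And do the additional matrices bring additional anomalies?

Two difficulties stand in the way.  The closed string operators are linearly dependent, and the list of relations
proposed in Section~4.4 of Ref.\cite{review} was proved to be complete only for $\Lambda = 1$ \cite{clstal}.
Moreover, the usual proof of the uniqueness of the Virasoro algebra is a recursion on one-dimensional graded pieces,
whereas for $\Lambda \geq 2$ the graded pieces are infinite-dimensional.

The closest later work is the following.  Jakobsen and Lee \cite{jale} found bases of the open string algebra and
studied its unitary lowest weight representations.  Lopatkin \cite{lopatkin} gave brackets and normal forms for the
outer derivations of Leavitt path algebras, a class which contains the algebraic Cuntz algebras.  Higson and Kato
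\cite{hika} computed the homology of a Lie algebra of locally generated derivations of a lattice spin system, where
translation invariance is not imposed and sites are neither created nor destroyed.  To our knowledge the central
extensions of the string algebras have not been determined for any $\Lambda \geq 2$.

We will determine them for all $\Lambda \geq 2$.  Section~\ref{s2} sets up the algebras.  In Section~\ref{s3} we
establish the conjecture on closed strings.  In Section~\ref{s4} we use it to construct a Virasoro extension for
every $\Lambda$, and then show that there is no other.  The longer proofs are in the appendices.

\section{Formalism of the String Algebras}
\label{s2}

This section recalls the algebras of Ref.\cite{review} in a notation which treats the first four kinds of operators
of that article together.  All linear combinations are finite and complex.  Unless we say otherwise, $\Lambda \geq
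2$, and the number $\Lambda_F \geq 1$ of fundamental flavors is arbitrary.

\subsection{Operators on Open Strings}
\label{s2.1}

A {\em word} is a finite sequence of letters, and $|I|$ is the length of the word $I$.  For non-empty words $I$ and
$J$, let $(I|J)$ be the operator which replaces one occurrence of $J$ in a word by $I$, summed over all occurrences.
This is the $\sigma^I_J$ of Ref.\cite{review}.  We call it a {\em box}, with {\em outputs} $I$ and {\em inputs} $J$.
Boxes are linearly independent, as one sees by applying a combination of them to one of its shortest input words.

An {\em overlap} of $J$ with $K$ is a pair of factorizations $J = J_1 O J_2$ and $K = K_1 O K_2$ in which $O$ is
non-empty, at least one of $J_1$, $K_1$ is empty, and at least one of $J_2$, $K_2$ is empty.  Replacements at
disjoint places commute, so
\begin{equation}
   [X, Y] = X \circ Y - Y \circ X, \qquad
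   (I|J) \circ (K|L) = \sum_{\rm overlaps} (K_1 I K_2 \,|\, J_1 L J_2).
\label{bracket}
\end{equation}

Let $Q$ be a quiver with finitely many vertices.  We use its arrows as letters and read paths from left to right.
The boxes $(I|J)$ in which $I$ and $J$ are paths with the same initial vertex and the same final vertex span a Lie
algebra $\Sigma(Q)$.  It acts faithfully on the span of the non-empty paths.  We call a vertex {\em inner} if it is
neither a source nor a sink.  If $Q$ has finitely many arrows, put
\begin{equation}
   l(I|J) = (I|J) - \sum_e (eI|eJ), \qquad r(I|J) = (I|J) - \sum_e (Ie|Je),
\label{lr}
\end{equation}
where $e$ runs over the arrows which can be attached.  The operator $l(I|J)$ replaces the prefix $J$ of a path by
$I$, and $r(I|J)$ does the same to the suffix.  Let $M(Q)$ be spanned by the $l(I|J)$ which begin at an inner vertex
and the $r(I|J)$ which end at an inner vertex.  The commutator of a box with a prefix replacement is a combination of
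prefix replacements beginning at the same vertex, and similarly for suffixes.  Hence $M(Q)$ is an ideal, and we set
\[ \V(Q) = \Sigma(Q) / M(Q). \]

Two quivers describe the matrix model.  The quiver $G_0$ has one vertex $o$ and loops $1, \ldots, \Lambda$.  It gives
the {\em centrix algebra} $\cen = \Sigma(G_0)$ and the generalized Witt algebra $\V_{\Lambda} = \V(G_0)$.  The quiver
$G_1$ has in addition a source $s$ with $\Lambda_F$ arrows $s \to o$ and a sink $t$ with $\Lambda_F$ arrows $o \to
t$.  These arrows are the conjugate and the fundamental partons.  The operators of the first, second, third and
fourth kinds are the boxes which run from $s$ to $t$, from $s$ to $o$, from $o$ to $t$ and from $o$ to $o$,
respectively.  The paths from $s$ to $t$ form a basis of the space $\To$ of open strings, and the {\em open string
algebra} $\Op$ is the image of $\Sigma(G_1)$ acting on $\To$.

\subsection{Operators on Closed Strings}
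\label{s2.2}

The space $\Tc$ of closed strings has one basis vector $\Psi^K$ for each non-empty cyclic word $K$ in the letters $1,
\ldots, \Lambda$.  The operator $g(I|J)$ replaces one cyclic occurrence of $J$ in $K$ by $I$, summed over all
starting positions, and gives zero if $|J| > |K|$.  We extend $g$ linearly to $\Sigma(G_1)$ by letting it vanish on
the first three kinds of boxes.  An operator of the fifth kind is defined by $\ft^I_J \Psi^K = \nu(J, K) \Psi^I$,
where $\nu(J, K)$ counts how many of the $|J|$ rotations of $J$ are equal to $K$.  It depends only on the cyclic
classes of $I$ and $J$.  These operators span the algebra $\Ft$ of all matrices on $\Tc$ with finitely many non-zero
entries, and $\tr \ft^I_J = \nu(J, I)$.

The {\em grand string algebra} $\G$ is the vector space $\Sigma(G_1) \oplus \Ft$.  Write $\gamma(X)$ for the copy of
$X \in \Sigma(G_1)$ in it.  The brackets of Section~4.2 of Ref.\cite{review} are the commutator on $\Ft$, the rule
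$[\gamma(X), f] = [g(X), f]$ for $f \in \Ft$, and
\begin{equation}
   [\gamma(X), \gamma(Y)] = \gamma([X, Y]) + \phi(X, Y) - \phi(Y, X).
\label{grand}
\end{equation}
Here $\phi$ vanishes unless both boxes are of the fourth kind.  In that case it records the ways in which they can
overlap at both ends around a closed string:
\begin{equation}
   \phi \big( (I|J), (K|L) \big) = \sum_{J = A J' B, \; K = B K' A} \ft^{I K'}_{J' L},
\label{phi}
\end{equation}
with $A$, $B$ non-empty and $J'$, $K'$ possibly empty.  The subalgebra $\cen \oplus \Ft$ is the {\em heterix
algebra}.  The algebra $\G$ acts on $\To$ through $\G / \Ft = \Sigma(G_1)$, and on $\Tc$ by $\gamma(X) + f \mapsto
g(X) + f$.  Its image on $\Tc$ is the {\em closed string algebra} $\cyc$.

\section{Relations of the Closed String Algebra}
\label{s3}

If a closed string is longer than $J$, every occurrence of $J$ in it has a spectator letter on either side.
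Therefore
\begin{equation}
   g(I|J) - \sum_{k=1}^{\Lambda} g(kI|kJ) = \ft^I_J = g(I|J) - \sum_{k=1}^{\Lambda} g(Ik|Jk).
\label{rel}
\end{equation}
Lee and Rajeev conjectured that $\cyc$ is the quotient of the heterix algebra by these relations.  This is correct.

\begin{theorem}
An element $X \in \cen$ satisfies $g(X) \in \Ft$ if and only if $X \in M(G_0)$.  The kernel of the map from the
heterix algebra onto $\cyc$ is the linear span of the relations in Eq.(\ref{rel}), and there is an exact sequence of
Lie algebras
\begin{equation}
   0 \to \Ft \to \cyc \to \V_{\Lambda} \to 0.
\label{exact}
\end{equation}
\label{t1}
\end{theorem}

The `if' part is Eq.(\ref{rel}).  The `only if' part is Lemma~\ref{l1}(i) of Appendix~\ref{aA}, since an element of
$\Ft$ annihilates all long strings.  To get the second statement, suppose that $g(X) + f = 0$.  Then $X \in M(G_0)$,
so Eq.(\ref{rel}) converts $\gamma(X) + f$ into an element of $\Ft$.  This element acts as zero and hence is zero.
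The sequence (\ref{exact}) follows at once.

\section{Central Extensions of Open String and Closed String Algebras}
\label{s4}

We now come to the main results.  In Subsection~\ref{s4.1} we extract a central extension from Eq.(\ref{exact}).  In
Subsection~\ref{s4.2} we show that it is the only one, and in Subsection~\ref{s4.3} we deduce that the algebras which
contain the operators of the fifth kind have none.  Subsection~\ref{s4.4} returns to the Virasoro algebra.

We use Lie algebra homology with trivial coefficients.  The chains of $\fg$ are $C_k(\fg) = \bigwedge^k \fg$, with
$\partial (X \wedge Y) = [X, Y]$ and
\[ \partial (X \wedge Y \wedge Z) = [X, Y] \wedge Z + [Y, Z] \wedge X + [Z, X] \wedge Y. \]
One-dimensional central extensions are classified by $H^2(\fg)$, the dual of $H_2(\fg)$.  We need three standard
facts from Chapter~7 of Ref.\cite{weibel}.
\begin{enumerate}
\item[(a)] For an ideal $M$, the sequence $H_2(\fg) \to H_2(\fg / M) \to M / [\fg, M]$ is exact.
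\item[(b)] If an ideal $S$ has $H_1(S) = H_2(S) = 0$, then $H_k(\fg) = H_k(\fg / S)$ for $k = 1, 2$.  This follows
   from the Hochschild--Serre spectral sequence.
\item[(c)] If $\fg$ is perfect, i.e., if $H_1(\fg) = 0$, it has a universal central extension.  The kernel of that
   extension is $H_2(\fg)$, and the extension itself has $H_1 = H_2 = 0$.
\end{enumerate}

\subsection{A Central Extension from Closed Strings}
\label{s4.1}

Table~\ref{tab} lists four extensions $0 \to \Ft \to \tilde{\fg} \to \fg \to 0$.  The first is Eq.(\ref{exact}), and
the second and fourth hold by definition.  For the third, Lemma~\ref{l2} of Appendix~\ref{aA} says that the
annihilator of $\To$ in $\Sigma(G_1)$ is $M(G_1)$, and Eq.(\ref{rel}) gives $g(M(G_1)) \subset \Ft$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{||l|l||}
\hline
$\fg$ & $\tilde{\fg}$ \\ \hline \hline
generalized Witt algebra $\V_{\Lambda}$ & closed string algebra $\cyc$ \\
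centrix algebra $\cen$ & heterix algebra \\
open string algebra $\Op$ & image of $\G$ acting on $\To \oplus \Tc$ \\
$\Sigma(G_1)$ & grand string algebra $\G$ \\ \hline
\end{tabular}
\caption{\em Four Lie algebras and their extensions by the operators of the fifth kind.}
\label{tab}
\end{center}
\end{table}

Let $S \subset \Ft$ consist of the traceless matrices.  Each $g(X)$ has finitely many non-zero entries in every row
and column, so $\tr [g(X), f] = 0$ for $f \in \Ft$.  Hence $S$ is an ideal of $\tilde{\fg}$, and $\tilde{\fg} / S$ is
a central extension of $\fg$ by the class $c$ of a matrix of trace one.  This way of turning an extension by
finite-rank operators into a central one is classical \cite{tate, kape}.  By Eq.(\ref{grand}), the bracket of two
boxes of the fourth kind acquires the term $\omega \, c$, where
\begin{equation}
   \omega \big( (I|J), (K|L) \big) = \sum_{J = A J' B, \; K = B K' A} \nu(J' L, I K')
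   \; - \; (I \leftrightarrow K, J \leftrightarrow L).
\label{cocycle}
\end{equation}

Let us check that the extension is non-trivial.  Write $\sigma^a_b = (1^a|1^b)$, where $1^a$ is the letter 1 repeated
$a$ times, and $\gamma^a_b = \gamma(\sigma^a_b)$.  Eqs.(\ref{bracket}), (\ref{grand}) and (\ref{phi}) give
\begin{align*}
   [\gamma^1_3, \gamma^3_1] &= \gamma^1_1 + 2 \gamma^2_2 + \gamma^3_3 + 2 \ft^1_1 + \ft^{11}_{11}, \\
   [\gamma^1_2, \gamma^2_1] &= \gamma^1_1 + \gamma^2_2 + \ft^1_1, \\
   [\gamma^2_3, \gamma^3_2] &= \gamma^2_2 + \gamma^3_3 + 2 \ft^{11}_{11}.
\end{align*}
Consequently
\begin{equation}
   \zeta = \sigma^1_3 \wedge \sigma^3_1 - \sigma^1_2 \wedge \sigma^2_1 - \sigma^2_3 \wedge \sigma^3_2
\label{cycle}
\end{equation}
is a 2-cycle of each $\fg$.  The same combination of brackets in $\tilde{\fg}$ equals $\ft^1_1 - \ft^{11}_{11}$,
whose trace is $1 - 2 = -1$.  {\em The class of the extension $\tilde{\fg} / S$ therefore takes the value $-1$ on
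$\zeta$.}  In particular $\zeta \neq 0$ in $H_2(\fg)$.

\subsection{Uniqueness of the Extension}
\label{s4.2}

\begin{theorem}
Let $\fg$ be any algebra in the first column of Table~\ref{tab}.  Then $\fg$ is perfect, and $H_2(\fg)$ is
one-dimensional and spanned by $\zeta$.  The universal central extension of $\fg$ is $\tilde{\fg} / S$.
\label{t2}
\end{theorem}

The proof combines the lemmas of the appendices as follows.  Call a finite quiver a {\em rose} if it has a single
inner vertex $o$ with $\Lambda$ loops, every source has an arrow to $o$, and every sink has an arrow from $o$.  By
Lemmas~\ref{l2} and \ref{l3}, each of the four algebras is $\V(G)$ for some rose $G$.

Lemma~\ref{l4} provides a finite quiver $E$, with at least seven inner vertices and sufficiently many arrows, such
that $\V(G) \cong \V(E)$.  By Lemma~\ref{l5} and fact (a), $H_k(\V(E))$ is a quotient of $H_k(\Sigma(E))$ for $k = 1,
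2$.  By Lemma~\ref{l7}, the latter space embeds in $H_k(\Sigma(E^{\infty}))$, where $E^{\infty}$ has infinitely many
arrows.  With infinitely many letters, invariant theory applies, and Lemmas~\ref{l6} and \ref{l8} replace the chain
complex by a complex of ribbon graphs on the torus and the cylinder.  Lemma~\ref{l9} and Eq.(\ref{kunneth}) then give
$H_1(\Sigma(E^{\infty})) = 0$ and $\dim H_2(\Sigma(E^{\infty})) \leq 1$.

Thus $\fg$ is perfect and $\dim H_2(\fg) \leq 1$.  Subsection~\ref{s4.1} shows that $\zeta$ spans $H_2(\fg)$, and
that the map from the universal central extension to $\tilde{\fg} / S$ is bijective on the kernels.  That map is
therefore an isomorphism.  Q.E.D.

\subsection{Closed String and Grand String Algebras}
\label{s4.3}

\begin{theorem}
Every algebra in the second column of Table~\ref{tab} is perfect and has no non-trivial central extension.  In
particular, this holds for the closed string algebra and the grand string algebra.
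\label{t3}
\end{theorem}

Indeed, $S$ is an increasing union of algebras $sl(n)$, so $H_1(S) = H_2(S) = 0$ by Whitehead's lemmas.  By fact (b)
we may replace $\tilde{\fg}$ with $\tilde{\fg} / S$.  This is a universal central extension by Theorem~\ref{t2}, and
fact (c) applies.  Q.E.D.

\subsection{The Virasoro Algebra Revisited}
\label{s4.4}

For $\Lambda = 1$ the sequence (\ref{exact}) is known from Refs.\cite{prl, clstal}, and the construction of
Subsection~\ref{s4.1} goes through unchanged.  The class of $\sigma^a_{a+m}$ in $\V_1$ is the Witt generator $L_m$,
and $\zeta$ becomes $L_2 \wedge L_{-2} - 2 L_1 \wedge L_{-1}$.  The Virasoro relations
\[ [L_m, L_n] = (m - n) L_{m+n} + \frac{C}{12} (m^3 - m) \delta_{m+n, 0} \]
give $[L_2, L_{-2}] - 2 [L_1, L_{-1}] = C / 2$.  Hence $\hat{C}_1 / S$ is the Virasoro algebra, with $C = -2c$.
Theorem~\ref{t2} identifies $\cyc / S$ as its only possible counterpart for $\Lambda$ matrices.

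The same formula defines a central charge for any projective representation $\rho$ of $\V_{\Lambda}$ or of the open
string algebra.  The operator
\[ C = 2 \left( [\rho(\sigma^1_3), \rho(\sigma^3_1)] - [\rho(\sigma^1_2), \rho(\sigma^2_1)]
   - [\rho(\sigma^2_3), \rho(\sigma^3_2)] \right) \]
is a scalar, and $\rho$ can be made into an ordinary representation by adding constants if and only if $C = 0$.  So
however many matrices and flavors a model has, one number, computed from three commutators involving a single matrix,
accounts for every possible $c$-number anomaly.  For the closed string algebra and the grand string algebra,
Theorem~\ref{t3} says that suitable constants always exist and are unique.

These statements are algebraic and concern bosonic matrices.  We have not addressed the supersymmetric algebras, the
homology in higher degrees, or the question of which values of $C$ are compatible with unitarity.

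\appendix
\section*{Appendix}

\section{Operators Which Act Trivially on Long Strings}
\label{aA}

The first lemma adapts to length-changing operators a familiar argument of symbolic dynamics, in which a local
function is shown to be a coboundary by testing it on closed orbits \cite{livsic}.

\begin{lemma}
Let $X \in \cen$.  Then $X \in M(G_0)$ under either of the following hypotheses.
\begin{enumerate}
\item[(i)] $g(X)$ annihilates all sufficiently long closed strings.
\item[(ii)] On all sufficiently long words, $X$ agrees with a linear combination of operators each of which replaces
   a fixed prefix, or a fixed suffix, by another one.  Empty prefixes and suffixes are allowed.
\end{enumerate}
\label{l1}
\end{lemma}

The elements of $M(G_0)$ satisfy both hypotheses.  Each hypothesis also passes to the components of $X$ which change
the length by a fixed amount.  Using the $r(I|J)$ to lengthen boxes, we may therefore assume that $X = \sum x(I, J) \,
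(I|J)$, summed over all pairs with $|I| = a$ and $|J| = b$, for fixed $a, b \geq 2$.

Form a directed graph whose edges are these pairs.  Its vertices are the pairs of words of lengths $a - 1$ and $b -
1$, together with an extra vertex $*$.  If $I$ and $J$ have the same last letter, the edge $(I, J)$ starts at the pair
obtained by deleting that letter; otherwise it starts at $*$.  If they have the same first letter, the edge ends at
the pair obtained by deleting that letter; otherwise it ends at $*$.  The coboundary of the indicator function of a
vertex $(I', J')$ corresponds to $r(I'|J') - l(I'|J')$.  So it is enough to show that $x$ is the coboundary of a
function vanishing at $*$.

Consider first an edge with $I \neq J$.  The infinite words $I 2 1 1 1 \cdots$ and $J 2 1 1 1 \cdots$ differ, so
appending these letters one at a time leads from the edge to $*$.  Symmetrically, the edge can be reached from $*$.
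Hence $x$ is a coboundary on such edges provided that its sum $\Omega$ vanishes along every walk which leaves $*$ and
stops on its first return.

A walk of this sort with $p + 1$ edges arises by sliding windows of lengths $a$ and $b$ along two words $v$ and $u$
of lengths $a + p$ and $b + p$.  The longest common prefix and the longest common suffix of $u$ and $v$ both have
length $p$.  For any words $A$ and $B$, the $p + 1$ edges are therefore all the ways of turning $AuB$ into $AvB$ by
replacing a segment of length $b$.  Thus $\Omega$ is the coefficient of $AvB$ in $X(AuB)$.  Under (ii) this
coefficient vanishes for long $A$ and $B$, because a change near one end cannot turn $AuB$ into $AvB$.

Under (i), take $n > |u|, |v|$ large, and put $m_j = 2 \, 1^{n+j} \, 2$ and $Z = m_1 m_2 m_3$.  Each marker $m_j$
occurs exactly once in each of the cyclic words $uZ$ and $vZ$.  A segment of length $b$ misses at least one marker.
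If replacing it turns $uZ$ into $vZ$, cut both cyclic words at the beginning of that marker.  We obtain a replacement
turning $AuB$ into $AvB$, where $BA = Z$, and it must be one of the $p + 1$ above.  So $\Omega$ is the coefficient of
$\Psi^{vZ}$ in $g(X) \Psi^{uZ}$, which is zero.

After subtracting an element of $M(G_0)$, we may now assume that $x$ is supported on the edges with $I = J$.  These
form a strongly connected graph which avoids $*$.  A closed walk in it reads a periodic word $www \cdots$, where
$|w|$ is the length of the walk.  If $\Omega$ is the sum of $x$ along the walk, then $g(X)$ has the eigenvalue $n
\Omega$ on $\Psi^{w^n}$ for large $n$, and $X$ has the eigenvalue $n \Omega + O(1)$ on $w^n$.  The first eigenvalue
vanishes under (i), and the second is bounded under (ii).  Hence $\Omega = 0$, and $x$ is a coboundary.  Q.E.D.

\medskip

For $G = G_1$ the next lemma can also be extracted from the bases of Jakobsen and Lee \cite{jale}.  We need it for
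other roses too.

\begin{lemma}
Let $G$ be a rose with at least one source and one sink.  The annihilator in $\Sigma(G)$ of the paths from sources to
sinks is $M(G)$.  In particular, $\Op \cong \V(G_1)$.
\label{l2}
\end{lemma}

Clearly $M(G)$ annihilates these paths.  Conversely, let $X$ annihilate them and change the length by $d$.  The part
of $X$ which runs from $o$ to $o$ satisfies Lemma~\ref{l1}(ii).  Modulo $M(G)$ it is thus a combination of boxes
which touch a source or a sink.  Lengthening boxes at $o$, we reach $X = X_1 + X_2 + X_3$ modulo $M(G)$.  Here $X_1$
runs from sources to sinks, $X_2$ runs from sources to $o$, $X_3$ runs from $o$ to sinks, and all input words in $X_2$
and $X_3$ have the same length $b + 1 \geq 2$.

Suppose that $d \neq 0$.  Let $\mu$ be an arrow from $o$ to a sink and let $n$ be large.  The coefficient of $I 1^n 2
1^n \mu$ in $X(J 1^n 2 1^n \mu)$ equals that of $(I|J)$ in $X_2$, since $X_3$ does not change the distance of the
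isolated letter 2 from the source.  Hence $X_2 = 0$, and likewise $X_3 = 0$.

Suppose that $d = 0$.  On long paths with given endpoints, $X_2$ and $X_3$ act on different tensor factors, and their
sum is zero.  Hence there is a number $\kappa$ with $X_2 = \kappa \sum (P|P)$ and $X_3 = - \kappa \sum (P'|P')$.  The
sums run over all paths of length $b + 1$ from a source to $o$ and from $o$ to a sink, respectively.  Modulo $M(G)$
both sums equal $\sum_{|K| = b} (K|K) - \sum_{|K| = b+1} (K|K)$, where $K$ is a word in the loops.  So $X_2 + X_3 \in
M(G)$.

In either case $X_1$ annihilates all paths from sources to sinks, and so $X_1 = 0$.  Q.E.D.

\begin{lemma}
For every rose $G$ there is a rose $G^+$ with $\Sigma(G) \cong \V(G^+)$.
\label{l3}
\end{lemma}

Add a source $s'$, with one arrow $e' : s' \to v$ for each arrow $e : o \to v$ of $G$.  Then add a sink $t'$ and one
arrow $\beta : o \to t'$.  The non-empty paths of $G$ correspond bijectively to the paths of $G^+$ from sources to
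sinks: we prime the first arrow if the path begins at $o$, and we append $\beta$ if it ends at $o$.  By
Lemma~\ref{l2}, both algebras then act faithfully on the same space, and we only have to compare the operators.

Modulo $M(G^+)$, the boxes ending at $t'$ can be eliminated.  For $(I\beta|J\beta)$ with $I$ and $J$ non-empty we use
$r(I|J)$; if $I$ or $J$ is empty, the box begins at $o$ and we first lengthen it on the left.  Among the other boxes
of $G^+$, one which begins at a source of $G$ acts as the same box of $G$.  If $I$ and $J$ begin at $o$, the boxes
$(I'|J')$ and $(I|J)$ of $G^+$ act as the elements $l(I|J)$ and $(I|J) - l(I|J)$ of $\Sigma(G)$.  These operators span
$\Sigma(G)$.  Q.E.D.

\section{Change of Quiver}
\label{aB}

For a set $U$ of vertices of $Q$, let $Q_U$ be the quiver on $U$ whose arrows are the non-empty paths of $Q$ with
both endpoints in $U$ and no intermediate vertex in $U$.  In Eq.(\ref{bracket}) the word $O$ begins and ends at
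endpoints of the two boxes.  Therefore {\em $\Sigma(Q_U)$ is the subalgebra of $\Sigma(Q)$ spanned by the boxes with
both endpoints in $U$.}

Call a quiver {\em full} if it has an arrow $u \to v$ whenever $u$ is not a sink, $v$ is not a source, and at least
one of them is inner.  This includes a loop at each inner vertex.  The moves used below are those of flow equivalence
in symbolic dynamics \cite{pasu, franks}.

\begin{lemma}
For every rose $G$ there is a finite full quiver $E$, with at least seven inner vertices, such that $\V(G) \cong
\V(E)$.
\label{l4}
\end{lemma}

Let $v$ be an inner vertex of a finite quiver $Q$ which carries no loop, and let $U$ consist of the other vertices.
We say that $Q_U$ arises by {\em deleting} $v$.  Define a linear map $\pi : \Sigma(Q) \to \Sigma(Q_U)$ by extending
each end of a box which lies at $v$ by one arrow, in all possible ways.  It is the identity on $\Sigma(Q_U)$, and
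$\pi(X) - X \in M(Q)$.  It sends a generator (\ref{lr}) attached at $v$ to zero, and any other generator of $M(Q)$ to
a sum of generators of $M(Q_U)$.  Every generator of $M(Q_U)$ is such an image.  Hence the inclusion induces an
isomorphism of Lie algebras $\V(Q_U) \cong \V(Q)$.

Two further moves consequently preserve $\V$.  To {\em split} an inner vertex $i$, divide its outgoing arrows into
two non-empty classes, give them to new vertices $i'$ and $i''$, and duplicate each incoming arrow.  To see that this
is allowed, consider the quiver in which $i$ keeps its incoming arrows and emits just two arrows, to $i'$ and $i''$,
which emit the two classes.  Deleting $i'$ and $i''$ gives the original quiver, and deleting $i$ gives the split one.
In the same way we may split according to the incoming arrows.

Next, let $e : i \to j$ join two different inner vertices, where $j$ has a loop.  Split off a copy of $j$ which
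receives only $e$, and then delete that copy.  This {\em slide} along $e$ replaces $e$ by one arrow $i \to v$ for each
arrow $j \to v$.  It preserves fullness.

Now split the vertex $o$ of $G$ so that $o''$ gets only the loop 1, and slide along $o'' \to o'$.  The result is full
and has two inner vertices.  In any full quiver with inner vertices $i \neq j$, a slide along $j \to i$ gives $j$ at
least two loops.  A slide along $i \to j$ then gives $i$ at least two arrows to every vertex which is not a source.
We can therefore split $i$ so that the quiver stays full.  Repeating this produces as many inner vertices as we
wish.  Q.E.D.

\begin{lemma}
If $E$ is finite and full, then $M(E) = [\Sigma(E), M(E)]$.
\label{l5}
\end{lemma}

By symmetry it suffices to treat an $l(I|J)$ beginning at an inner vertex $u$.  If $|I| \neq |J|$, it is a non-zero
multiple of its commutator with the length operator $\sum_e (e|e)$.  If $|I| = |J|$ and $I \neq J$, it equals
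$[l(I|I), l(I|J)]$.  Since $[l(I|J), l(J|I)] = l(I|I) - l(J|J)$, it remains to treat one $l(I|I)$ for each final
vertex $v$.  Choose a loop $a$ at $u$ and, if $v \neq u$, an arrow $b : u \to v$.  Acting on a path which begins with
exactly $n$ letters $a$, we find
\[ [l(a|aa), (aa|a)] = l(a|a), \qquad [l(a|aa), (aab|ab)] = l(ab|ab). \]
Q.E.D.

\section{Passage to Infinitely Many Letters}
\label{aC}

Suppose that from any vertex of $Q$ to any vertex there are either no arrows or countably infinitely many.  A {\em
diagram} is a wedge product of boxes in which every letter that occurs does so exactly once as an output and once as
an input.  We identify diagrams which differ by a renaming of letters preserving their endpoints.  Diagrams span a
complex $\D$, whose differential is computed from Eq.(\ref{bracket}).  It depends only on which ordered pairs of
vertices are joined.  The following argument is due to Loday and Quillen and to Tsygan \cite{loqu, tsygan}; its
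graphical form is due to Kontsevich \cite{kontsevich}.

\begin{lemma}
There is a chain map $C_*(\Sigma(Q)) \to \D$ which induces an isomorphism in homology.  It is compatible with adding
arrows between vertices which are already joined.
\label{l6}
\end{lemma}

Let $Q_n \subset Q$ retain the first $n$ arrows for each joined pair $(u, v)$, and let $W_{uv}$ be their span.  The
boxes $(a|b)$ of $Q_n$ span ${\mathfrak k} = \bigoplus gl(W_{uv})$.  The chains of $\Sigma(Q_n)$ form a semisimple
${\mathfrak k}$-module, being built from tensor products of the $W_{uv}$ and their duals.  Since ${\mathfrak k}$ acts
trivially on homology, the projection to coinvariants is an isomorphism in homology.  By classical invariant theory,
the coinvariants of $W^{\otimes p} \otimes W^{* \otimes q}$ vanish for $p \neq q$.  For $p = q \leq \dim W$ they have a
basis given by the $p!$ ways of distributing $p$ fixed distinct letters once among the outputs and once among the
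inputs, up to renaming.  The direct limit of the coinvariant complexes is thus $\D$.  Homology commutes with direct
limits.  Q.E.D.

\medskip

Let $E$ be as in Lemma~\ref{l4}.  Form $E^{\infty}$ by adding countably infinitely many arrows $u \to v$ for every
$u$ which is not a sink and every $v$ which is not a source.

\begin{lemma}
The map $H_k(\Sigma(E)) \to H_k(\Sigma(E^{\infty}))$ is injective for $k = 1, 2$.
\label{l7}
\end{lemma}

Put ${\cal K} = C_*(\Sigma(E^{\infty})) / C_*(\Sigma(E))$.  It suffices to show that $H_2({\cal K}) = H_3({\cal K}) =
0$.  Let ${\cal K}_U$ be the subcomplex spanned by the products of boxes whose endpoints all lie in $U$.

If $|U| \leq 6$, some inner vertex $w$ lies outside $U$.  The paths $u \to w \to \cdots \to w \to v$ show that $E_U$
has infinitely many arrows for exactly the same pairs $(u, v)$ as $E^{\infty}_U$, and neither quiver has any other
arrow.  By Lemma~\ref{l6}, the inclusion $\Sigma(E_U) \subset \Sigma(E^{\infty}_U)$ is an isomorphism in homology.
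Hence ${\cal K}_U$ is acyclic.

Let ${\cal K}^U$ be the quotient of ${\cal K}_U$ by the sum of the ${\cal K}_{U'}$ with $U' \subsetneq U$.  Sorting
products of boxes by their exact set of endpoints filters ${\cal K}_U$ with quotients ${\cal K}^{U'}$, $U' \subseteq
U$.  By induction on $|U|$, every ${\cal K}^U$ with $|U| \leq 6$ is acyclic.  So is $\sum_{|U| \leq 6} {\cal K}_U$,
which is filtered by them.  Three boxes have at most six endpoints, so this subcomplex contains every chain of degree
at most three.  Q.E.D.

\medskip

From now on $\D$ is the complex of $E^{\infty}$.  Under disjoint union it is the free graded commutative algebra on
the subcomplex $\D^{\rm conn}$ of connected diagrams.  By the K\"unneth formula,
\begin{equation}
   H_1(\D) = H_1(\D^{\rm conn}), \qquad
   H_2(\D) = H_2(\D^{\rm conn}) \oplus {\textstyle \bigwedge^2} H_1(\D^{\rm conn}).
\label{kunneth}
\end{equation}

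\section{Reduction to the Torus and the Cylinder}
\label{aD}

Draw a box as a horizontal bar with its inputs below and its outputs above, and join each output to the input with
the same letter.  A diagram then becomes a ribbon graph, whose faces we now describe.

The {\em left flank} of a box leads from its first input to its first output, and the {\em right flank} leads from
its last input to its last output.  A {\em corner} is a pair $\theta = (a, b)$ of consecutive outputs of a box.  It has
two {\em sides}.  The first is the sequence of letters $a_0 = a, a_1, \ldots, a_p$ obtained by following right flanks
for as long as possible.  The second is the sequence $b_0 = b, b_1, \ldots, b_q$ obtained by following left flanks.
Neither sequence can repeat a letter, since $a$ is not a last output and $b$ is not a first output.  A closed cycle of
left flanks, or of right flanks, is a {\em pole}.  Every flank lies on exactly one side or pole.

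A corner is {\em regular} if $a_p b_q$ are consecutive inputs of a box, in this order.  Its sides then enclose a
face.  A regular corner is a {\em digon} if $p + q = 0$ and a {\em triangle} if $p + q = 1$.  The {\em label} of a
corner is the inner vertex of $E^{\infty}$ at which all the $a_i$ end and all the $b_j$ begin.  A pole likewise
carries a vertex as its label.

Each term of the differential {\em merges} two boxes along an overlap $O$.  There are three possibilities at each end
of $O$ in Eq.(\ref{bracket}), and inspecting them gives the following rule.  {\em A merge removes the $|O| - 1$
digons inside $O$.  The other corners and the poles correspond bijectively to those of the new diagram, the letters
of $O$ being deleted from their sides and cycles.  Labels and regularity are preserved.}

Fix an inner vertex $o$ of $E^{\infty}$.  A corner is {\em bad} if it is not regular or if its label is not $o$.  A
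connected diagram without bad corners is {\em good}.  Good diagrams span a subcomplex $\D^{\rm good}$.

\begin{lemma}
The inclusion $\D^{\rm good} \subset \D^{\rm conn}$ is an isomorphism in homology.
\label{l8}
\end{lemma}

Filter $\D^{\rm conn}$ by the number $m$ of bad corners.  We will show that each graded piece with $m \geq 1$ is
acyclic.  In such a piece, merges which remove a bad corner count as zero.

Let $\theta$ be a bad corner of a diagram $Z$.  Choose one cut point on a letter of its first side and another on a
letter of its second side.  If the two letters coincide, the two orders of the points count as different choices.
Cut the letters there, obtaining a product of boxes $Z'$, and join the loose ends by a new box $B$ with two inputs and
two outputs.  The first input and output of $B$ lie at the first cut, and the second input and output at the second
cut.  The part of the face below $B$ now belongs to a regular corner, to which we give the label $o$.  The corner of
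$B$ takes over the label and the rest of the sides of $\theta$, so it is bad.  Let $h_{\theta} Z = \sum B \wedge Z'$,
summed over all choices of cuts.  This preserves $m$.

We have $\partial (B \wedge Z') = B \cdot Z' - B \wedge \partial Z'$, where $B \cdot Z'$ is obtained by replacing each
box $X$ of $Z'$ in turn with $[B, X]$.  The merges in $Z'$ are the merges in $Z$ whose overlap contains no cut letter.
By the rule above, a merge together with a pair of cuts outside its overlap is the same thing as a merge followed by a
pair of cuts in the merged diagram.  Hence the terms $B \wedge \partial Z'$ add up to $h_{\theta} \partial Z$.

The terms of $B \cdot Z'$ are of three types.
\begin{enumerate}
\item Both inputs of $B$ overlap the outputs of one box.  This happens only when the cuts are on $a_0$ and $b_0$, and
   it gives $Z$.
\item Both outputs of $B$ overlap the inputs of one box.  This removes the bad corner of $B$ and counts as zero.
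\item The overlap is a single letter.  Then one cut lies immediately after or immediately before a flank, on its own
   side, of some box $X$.  These two positions contribute to $B \circ X$ and to $- X \circ B$, respectively.  With the
   other cut held fixed they give the same diagram, in which $X$ has gained one input and one output at that flank,
   attached at the other cut.  So these terms cancel in pairs.
\end{enumerate}
Thus $h = \sum_{\theta \; {\rm bad}} h_{\theta}$ satisfies $\partial h + h \partial = m$.  The graded pieces with $m
\geq 1$ are acyclic.  The filtration begins with $\D^{\rm good}$ and is exhaustive, so the lemma follows.  Q.E.D.

\medskip

A good diagram with $k$ boxes and $e$ letters has $e - k$ corners, and equally many pairs of consecutive inputs.  Its
faces are therefore the poles and the $e - k$ faces enclosed by corners.  The Euler characteristic of its closed
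oriented surface equals the number of poles.  {\em A good diagram thus has either no pole or two poles.}  In the first
case it lies on a torus.  In the second it lies on a cylinder whose ends are the poles.

\section{Diagrams with One or Two Boxes}
\label{aE}

\begin{lemma}
$H_1(\D^{\rm good}) = 0$ and $\dim H_2(\D^{\rm good}) \leq 1$.
\label{l9}
\end{lemma}

In this appendix, different small letters in a formula denote different letters of a diagram, and $\equiv$ means
equality modulo boundaries.  Merges preserve poles and irregular corners.  So a diagram which merges to a good one is
itself good, once its corners are labelled $o$ and its poles inherit their labels.  We may therefore suppress labels:
each identity below holds for every labelling of the poles.  The {\em mirror image} of a diagram is obtained by
reversing all words.  On unlabelled diagrams this operation commutes with $\partial$.

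If $\theta = (a, b)$ is a corner of a box $X$, let $X_{\theta}$ be $X$ with the outputs $ab$ replaced by a new letter
$w$, and let $T_{\theta} = (ab|w)$.  For a one-box diagram $D$, put $s(D, \theta) = T_{\theta} \wedge D_{\theta}$.

\subsection*{One box}

A single box has only two flanks.  Hence the good one-box diagrams without digons are $(a|a)$, $(ba|ab)$ and
$(cba|abc)$, and all others arise from these by replacing letters with words.  We assign a two-box diagram $\Phi(D)$ to
each good one-box diagram $D$.  If $D$ has a digon, let $\Phi(D) = s(D, \theta)$ for its leftmost digon $\theta$.  Then
$\partial \Phi(D) = D - D'$, where $D'$ has the two letters of $\theta$ fused into one.  For the three remaining
diagrams we choose as follows:
\[ \begin{array}{c|l|l}
   D & \Phi(D) & \partial \Phi(D) \\ \hline
   (a|a) & P = (ax|a) \wedge (b|xb) & - (ab|ab) \\
   (ba|ab) & \Theta = (ba|w) \wedge (w|ab) & - (ba|ab) \\
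   (cba|abc) & s_1 = (cb|w) \wedge (wa|abc) & (cba|abc) - (wab|abw).
\end{array} \]
By induction on the number of letters, the chains $\partial \Phi(D)$ form a basis of the one-box part of $\D^{\rm
good}$.  In particular $H_1(\D^{\rm good}) = 0$.

\subsection*{Two boxes}

Let ${\cal N}$ be spanned by the boundaries, the $\Phi(D)$, and the single torus diagram
\[ V = (xey|e) \wedge (d|ydx). \]
We will prove by induction on the number of corners that every good two-box diagram $Z$ lies in ${\cal N}$.  This
suffices.  Every 2-cycle is then homologous to some $\alpha V + \sum \alpha_D \Phi(D)$, and $\alpha$ determines the
$\alpha_D$ because the $\partial \Phi(D)$ are independent.

Diagrams with fewer corners than $Z$ will be called {\em lower}.  For a corner $\theta$ of $X$, the boundary of
$T_{\theta} \wedge X_{\theta} \wedge Y$ gives
\begin{equation}
   [T_{\theta}, X_{\theta}] \wedge Y + [Y, T_{\theta}] \wedge X_{\theta} \equiv T_{\theta} \wedge [X_{\theta}, Y].
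\label{split}
\end{equation}
The left side is $X \wedge Y$ plus {\em upward terms}, in which the outputs of $T_{\theta}$ overlap an input word.
Every term on the right has the form $\pm s(D, \theta)$.  No term has more corners than $X \wedge Y$.

\medskip\noindent{\bf Step 1. Some boundaries.}
If $Z = (a|b) \wedge Y$, the three terms in the boundary of $(a|w) \wedge (w|b) \wedge Y$ are $Z$, $-Z$ and $-Z$.  So
$Z \equiv 0$.  This covers all diagrams without corners.

The three diagrams
\[ R_1 = (ex|e) \wedge (d|dx), \quad R_2 = (zex|e) \wedge (d|zdx), \quad R_3 = (ex|ze) \wedge (zd|dx) \]
are boundaries too.  Each has the form $(Aex|Be) \wedge (Bd|Adx)$, where $A$ and $B$ may be empty.  We have
\[ (Aex|Be) = [(vx|yv), (Auy|Bu)] - [(uv|e), (Aex|Buv)], \]
and the four boxes on the right commute with $(Bd|Adx)$.

\medskip\noindent{\bf Step 2. Diagrams with a digon.}
Apply Eq.(\ref{split}) to a digon $\theta$.  The only upward term uses both outputs of $T_{\theta}$ and is lower.  On
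the right, $\theta$ is still a digon.  So it is enough to compare $s(D, \theta_1)$ with $s(D, \theta_2)$ for two digons
of the same $D$.

If they share no letter, apply Eq.(\ref{split}) to the digon $\theta_2$ of $s(D, \theta_1)$.  This gives $s(D,
\theta_1) \equiv \pm s(D, \theta_2)$ up to lower terms.  If $\theta_1 = (a, b)$ and $\theta_2 = (b, c)$, let $Y$ be $D$
with the outputs $abc$ replaced by $z$.  Applying Eq.(\ref{split}) to each digon of the box $(abc|z)$ shows that
$(abc|z) \wedge Y \equiv \pm s(D, \theta_i)$ up to lower terms, for $i = 1$ and for $i = 2$.  Hence every diagram with a
digon lies in ${\cal N}$.

\medskip\noindent{\bf Step 3. Diagrams with a triangle.}
Let $\theta = (a, b)$ be a triangle.  Up to mirror image its sides are $a, a_1$ and $b$, so that $a_1 b$ are consecutive
inputs and $a_1 \neq a, b$.  The only upward term in Eq.(\ref{split}) has the overlap $a$.  In it $a_1 b$ have become
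consecutive outputs, so it has a digon.  On the right, $\theta$ is a digon or a triangle of $D$.  By Step~2 it remains
to treat $s(D, \theta)$ for a triangle $\theta$ of $D$.

By the list of one-box diagrams, $D = (CBA|ABC)$ with $A$, $B$ and $C$ non-empty.  Up to mirror image, $\theta = (c,
b)$, where $C = C'c$ and $B = bB'$.  The boundary of $(cb|w) \wedge (C'wB'|z) \wedge (zA|ABC)$ gives
\[ s(D, \theta) \equiv (CB|z) \wedge (zA|ABC) + (zAb|ABC'w) \wedge (C'wB'|z). \]
The last diagram has a digon, formed by the last letter of $A$ and $b$.  The one before it has a digon unless $A$, $B$
and $C$ are single letters.  We are left with $s_1$, which lies in ${\cal N}$ by definition, and its mirror image $s_2
= (ba|w) \wedge (cw|abc)$.

Put $s_0 = (z|bc) \wedge (cba|az)$.  The boundaries of $(cb|w) \wedge (wa|az) \wedge (z|bc)$ and of $(ba|w) \wedge
(cw|az) \wedge (z|bc)$ give
\begin{align*}
   s_0 + s_1 &\equiv (zb|bw) \wedge (wa|az) + (cz|wc) \wedge (wa|az), \\
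   s_0 + s_2 &\equiv - (bcw|wz) \wedge (z|bc) - (zw|baz) \wedge (ba|w).
\end{align*}
In the first line, the first diagram on the right vanishes because a renaming interchanges its two boxes, and the
second is $R_3$.  In the second line both diagrams on the right have digons.  Hence $s_2 \in {\cal N}$.

\medskip

It remains to treat diagrams with no digon, no triangle and no box $(a|b)$.  Each corner then uses at least two of
the four flanks, so there are one or two corners.

\medskip\noindent{\bf Step 4. One corner.}
There are three letters.  One box has two outputs and one input, and the other has one output and two inputs.  Of the
six such diagrams, one has a digon.  The others are $\Theta$, $P$, $R_1$ and the mirror images of $P$ and $R_1$.  Only
the mirror image of $P$ needs an argument.  The boundaries of
\begin{gather*}
   (ae|w) \wedge (wy|ae) \wedge (b|yb), \qquad (ae|w) \wedge (wb|z) \wedge (z|aeb), \\
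   (xey|e) \wedge (a|ax) \wedge (b|yb)
\end{gather*}
give, in this order,
\begin{align*}
   P &\equiv (aey|ae) \wedge (b|yb) + (ae|w) \wedge (wb|aeb), \\
   (ae|w) \wedge (wb|aeb) &\equiv (aeb|z) \wedge (z|aeb) - (wb|z) \wedge (z|wb), \\
   (aey|ae) \wedge (b|yb) &\equiv (xeb|eb) \wedge (a|ax).
\end{align*}
The right side of the second line is its own mirror image, and the two sides of the third line are mirror images of
each other.  Together with the mirror images of the first two lines, this shows that $P$ is homologous to its mirror
image.

\medskip\noindent{\bf Step 5. Two corners.}
The two corners use all four flanks, so there is no pole.  There are four letters.

We first note that a good diagram with four letters, no pole and a three-legged box has a digon or a triangle.
Interchanging inputs with outputs preserves all these properties, so we may assume that this box has two outputs.  Its
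input comes from the other box, since otherwise there would be a pole.  The diagram is thus some $s(D, \theta)$, where
$D$ is $(cba|abc)$, $(cab|abc)$ or the mirror image of the latter.  Up to mirror image it is one of
\[ s_1, \qquad (ca|w) \wedge (wb|abc), \qquad (ab|w) \wedge (cw|abc). \]
These have the triangle $(c, b)$, the triangle $(w, b)$ and the digon $(a, b)$, respectively.

So both boxes of $Z = X \wedge Y$ have four legs.  Suppose that $X$ has none of the forms
\begin{equation}
   (xey|e), \qquad (e|xey), \qquad (ex|ye), \qquad (xe|ey).
\label{special}
\end{equation}
As $Z$ is connected and has no pole, no letter is then both an input and an output of $X$.  Hence $X = [X', X'']$ for
two three-legged boxes joined by a new letter.  The boundary of $X' \wedge X'' \wedge Y$ expresses $Z$ through lower
diagrams and diagrams of the kind just considered.  So $Z \in {\cal N}$, and the same argument applies to $Y$.

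Finally, let both boxes be of the forms (\ref{special}).  Then $Z$ is $\pm V$, $\pm R_2$, $\pm R_3$, $(ex|ye) \wedge
(dy|xd)$ or the mirror image of the last diagram.  The last two vanish, because a renaming interchanges their boxes.
The others lie in ${\cal N}$.  This completes the induction.  Q.E.D.

\end{document}
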